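# Witt invariants of flat SL(2)-bundles: Goldman's theorem over an arbitrary field

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the Witt invariants of flat $SL(2)$-bundles over a closed surface of genus $g$. Modulo a 2-torsion ideal of birational nature, they form a free module whose rank is Goldman's number $2^{2g+1}+2g-3$. We deduce an analogue, over general fields, of Goldman's description of components.

## Introduction

For a closed oriented surface $\Sigma$ of genus $g\ge2$, Goldman [Go] proved that ${\rm Hom}(\pi_1\Sigma,PSL(2,\mathbf R))$ has $4g-3$ components and that ${\rm Hom}(\pi_1\Sigma,SL(2,\mathbf R))$ has $2^{2g+1}+2g-3$. With this theorem as a model, Dymara and Januszkiewicz ([TccII], [TccIII]) proposed Nekovář's Witt class [Ne] as the substitute for the Euler class over a general field $K$. Components have no obvious meaning there, and they work with characteristic classes that are stable under twists.

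We use Serre's notion of a *Witt invariant* instead. This is any rule that attaches an element of the Witt ring to every bundle over every field, compatibly with field extensions and specialisation. It need not be a characteristic class, nor be stable under twists. Over $\mathbf R$ such invariants separate components [Ma]. The results are as follows.

- Over any ground field $k$, the invariants of $SL(2)$-bundles form the direct sum of a free $W(k)$-module of rank $2^{2g+1}+2g-3$ and an ideal of "phantoms". A basis consists of exterior powers of the Witt class and new *spin invariants* (Theorem 2.3).
- Phantoms are killed by 2, are controlled by the unramified Witt group of the function field, and vanish on all bundles over local and global fields (Theorem 5.1). We do not prove that they are always zero.
- Up to 4-torsion, the invariants of $PSL(2)$-bundles are spanned freely by $4g-3$ exterior powers of the Witt class (Theorem 6.1).
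- We list the classes of $SL(2,K)$-bundles that no invariant separates (Theorem 7.1). Over local and global fields this covers all bundles. Over other fields it covers the bundles with a hyperbolic non-separating simple loop. The case $K=\mathbf R$ is Goldman's theorem, which the proofs do not use.

Several ideas are borrowed. Exterior powers, detection on tori and the use of residues come from Serre's lectures in [GMS]. Our coordinates are a variant of those of Thurston and Fock–Goncharov [FG]; compare also [Ka]. Real components have been counted by orbits of mod 2 transvections in [Ze] and [GSV], and, for surface groups, in [Sch] and [BS]. Lemma 2.1 is a combinatorial version of Meyer's form on twisted cohomology ([Me], cf. [Th]).

Throughout, $k$ is an infinite field of characteristic different from 2, all fields contain $k$, and $n=4g-4$. We put $\langle0\rangle=0$ in $W(K)$. Standard facts on quadratic forms are taken from [Lam], and those on Brauer groups from [CS].

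## 1. Witt invariants.

Remove a point $*$ from $\Sigma$. All loops will avoid it. Let $\mathcal G=\{a_1,b_1,\dots,a_g,b_g\}$ be standard generators. For $\varepsilon=\pm1$ put
$$X^\varepsilon=\Big\{(A_i,B_i)\in SL(2)^{2g}\ \Big|\ \prod[A_i,B_i]=\varepsilon\Big\}.$$
We call the points of $X^\varepsilon(K)$ *bundles*. Those of $X^+(K)$ are the flat $SL(2,K)$-bundles over $\Sigma$ with a trivialised fibre. Flat $PSL(2,K)$-bundles are given by points of $X^\pm(K)$ modulo the group $H=H^1(\Sigma,\pm1)$ of *sign changes*.

**Definition 1.1.** (cf. [GMS], [Pi]) A *Witt invariant* of a $k$-variety $Y$ is a family of maps $\alpha\colon Y(K)\to W(K)$ that commutes with field extensions and satisfies the following condition. If $O\supset k$ is a complete discrete valuation ring with fraction field $K$ and residue field $\kappa$, and $y\in Y(O)$, then $\alpha(y_K)$ is the image of $\alpha(y_\kappa)$ under the injection $W(\kappa)\simeq W(O)\to W(K)$.

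The invariants form a $W(k)$-algebra ${\rm Inv}(Y)$. Every non-degenerate symmetric bilinear bundle over $Y$ defines one. We use two standard facts.

First, on an irreducible variety the value at a smooth point is obtained from the generic value by successive specialisations. So it vanishes, or lies in $I^3$, if the generic value does.

Second, by Milnor's exact sequence for $W(K(t))$, invariants of the affine line over $K$ are constant. By the same sequence and induction, an invariant of a split torus over $K$ is uniquely a sum $\sum f_m\langle m\rangle$, where $f_m\in W(K)$ and $m$ runs through the square-free monomials in the coordinates.

Since $SL(2,K)$ is generated by transvections, invariants of $X^\varepsilon$ agree on isomorphic bundles.

**Lemma 1.2.** *The variety $X^\varepsilon$ is geometrically irreducible. Every $K$-point is joined to a smooth point by a chain of maps $\mathbf A^1_K\to X^\varepsilon$. Hence an invariant is determined by its generic value.*

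Proof. We count points, as in [LS]. For $G=SL(2,\mathbf F_Q)$, Frobenius' formula gives
$$|X^\varepsilon(\mathbf F_Q)|=|G|^{2g-1}\sum_\chi\chi(\varepsilon)\chi(1)^{1-2g}=Q^{6g-3}(1+O(1/Q)),$$
because the $Q+3$ non-trivial characters have degree at least $(Q-1)/2$. All components have dimension at least $6g-3$. The Lang–Weil estimate gives geometric irreducibility in every odd characteristic, and therefore in characteristic zero.

The product of commutators is a submersion at tuples with trivial centraliser in $\mathfrak{sl}_2$. So at a singular point all the matrices commute. If a pair $(A_i,B_i)$ is central, multiply $A_i$ by a transvection. Then, if necessary, conjugate the second pair by a transvection so that it does not commute with the first. Note that these moves do not change a non-central $A_1$. $\diamond$

## 2. Exterior powers and spin invariants.

We recall the Witt class ([TccI, Section 7], [TccII, Section 1]). Triangulate $\Sigma$ and choose a line $Ke_v$ in the fibre over each vertex $v$. Let a positively oriented triangle with vertices $0,1,2$ contribute $\langle l_0l_1l_2\rangle$, where
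$$l_0=|e_1,e_2|,\qquad l_1=|e_2,e_0|,\qquad l_2=|e_0,e_1|,$$
and $|\cdot,\cdot|$ is the determinant. The sum $w(\rho)$ of these contributions depends only on the $PSL(2,K)$-bundle. Over a valuation ring the lines can be chosen so that all $l_i$ are units. Hence $w\in{\rm Inv}(X^\varepsilon)$.

**Lemma 2.1.** *For $\rho\in X^+(K)$ the class $w(\rho)$ is represented by a form $q(\rho)$ of dimension $n$ and determinant $1$. If ${\rm tr}\,\rho(\gamma)=2$ for a non-separating simple loop $\gamma$, then $q(\rho)$ is isotropic.*

Proof. We may assume $w(\rho)\ne0$. Take a simplicial triangulation with $V$ vertices, and vectors in general position. Then $w(\rho)$ is represented by the form $Q(\eta)=\sum_t\eta_t^2/(l_0l_1l_2)$ on functions on the $2V+n$ triangles. Each edge contributes two opposite factors to $\det Q$, so $\det Q=(-1)^V$.

Let $\xi_v$ equal $l_v$ on the triangles containing $v$, and $0$ elsewhere. The scalar product of $\xi_v$ and $\xi_{v'}$ for adjacent vertices is the sum of two opposite terms $\pm1/|e_v,e_{v'}|$. Write the lines at the neighbours of $v$, in cyclic order, as $K(s_je_v+e')$ with $|e_v,e'|=1$. Then $Q(\xi_v)=\sum(s_{j+1}-s_j)=0$. So the $\xi_v$ span a totally isotropic subspace.

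Since $l_0e_0+l_1e_1+l_2e_2=0$, the function $\sum y_v\xi_v$ vanishes on a triangle exactly when $y_v=\psi(e_v)$ at its vertices, for some linear functional $\psi$. A linear relation between the $\xi_v$ would thus give a non-zero flat functional. Using its kernel at all vertices, we would get $w(\rho)=0$. Hence $Q$ contains $V$ hyperbolic planes, which proves the first claim.

For the second claim, make $\gamma$ an edge cycle such that the triangles meeting it form a regular annular neighbourhood. This annulus carries a flat functional $\varphi\ne0$. Put $\xi=\sum_{v\in\gamma}\varphi(e_v)\xi_v$. Let $\eta$ equal $\xi$ on the left half of the annulus and $0$ elsewhere.

On the star of a vertex outside $\gamma$, the function $\eta$ equals $\xi$ or $0$. On the star of a vertex of $\gamma$, it equals $-\sum\varphi(e_v)\xi_v$, summed over the left boundary of the annulus. So $\eta$ is orthogonal to every $\xi_v$. Also $Q(\eta)$ equals the scalar product of $\eta$ and $\xi$, so it is zero.

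Suppose that $\eta=\sum y_v\xi_v$. The criterion above gives a functional on each triangle. These functionals agree across edges outside $\gamma$ and jump by $\varphi$ across $\gamma$. Their kernels form a flat line bundle on the surface cut along $\gamma$. Glue in an annulus and extend both boundary lines flatly over it. With these lines every triangle is degenerate, so $w(\rho)=0$, a contradiction. Hence $Q$ contains $V+1$ hyperbolic planes. $\diamond$

For $\rho\in X^\varepsilon(K)$, lift $w(\rho)$ to the element of rank $n$ of the Grothendieck–Witt ring. For $i<n/2$ let $L_i(\rho)\in W(K)$ be its $i$-th exterior power. Thus $L_0=1$ and $L_1=w$. If $w=\langle\tau_1,\dots,\tau_n\rangle$, then
$$L_i=\sum_{|S|=i}\langle\tau^S\rangle,\qquad\tau^S=\prod_{j\in S}\tau_j.\tag{2.1}$$

On $X^+$, complementary sets give equal terms. There we define $L_{n/2}$ by (2.1), taking one set from each complementary pair. For every $j$ this is $\langle\tau_j\rangle$ times an exterior power of the orthogonal complement of $\langle\tau_j\rangle$. By Witt's chain equivalence theorem it therefore depends only on $q$.

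On $X^+$ put
$$\beta_0=\sum_{i\ \rm even}L_i=\bigotimes_{j=2}^{n-1}\langle1,\tau_1\tau_j\rangle,\qquad\beta_1=\sum_{i\ \rm odd}L_i=\langle\tau_1\rangle\beta_0,\tag{2.2}$$
where $0\le i\le n/2$. Both vanish when $q$ is isotropic. Let $s_\gamma={\rm tr}\,\rho(\gamma)-2$. The *spin invariants* are
$$J_{U,j}=\beta_j\Big\langle\prod_{\gamma\in U}s_\gamma\Big\rangle,\qquad\emptyset\ne U\subseteq\mathcal G,\quad j=0,1.$$
They satisfy Definition 1.1. This is clear if the $s_\gamma$ are units of $O$. Otherwise Lemma 2.1 makes $q$ isotropic over $\kappa$, hence over $K$, and both values are zero.

**Definition 2.2.** A loop $\gamma$ is *hyperbolic* for $\rho$ if $\rho(\gamma)$ has two distinct eigenvalues in $K$. A bundle is *split* if some non-separating simple loop is hyperbolic. An invariant is a *phantom* if it vanishes on all split bundles. The ideal of phantoms is denoted $N^\varepsilon$.

**Theorem 2.3.** *The $2^{2g+1}+2g-3$ invariants $L_0,\dots,L_{2g-2}$ and $J_{U,j}$ are a basis of a free $W(k)$-module $\mathcal F$, and*
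$${\rm Inv}(X^+)=\mathcal F\oplus N^+.$$

The proof occupies the next two sections.

## 3. Coordinates.

Fix $\varepsilon$ and a non-separating simple loop $a$. View $\Sigma\setminus a$ as a surface of genus $g-1$ with two punctures $p_\pm$. Take a triangulation with the single vertex $p_-$, and subdivide one triangle at $p_+$. There are $n$ triangles and $6g-6$ edges. Every edge borders two different triangles, and $p_+$ has valence 3.

For a corner $c$ of a triangle, cross the side that joins $c$ to the next corner in the positive order. Let $\sigma c$ be the corner so reached at the same vertex. This identifies corners with oriented edges of the dual graph $\Gamma$.

Choose corners $c_\pm$ at $p_\pm$. Add to $\Gamma$ an edge that leaves through $c_+$, crosses $a$, and enters through $c_-$. The complement of the resulting graph $\hat\Gamma$ is a disc. We arrange that $*$ lies in this disc, on the $p_-$ side of $a$. A bundle is then a system of $SL(2)$-transports along $\hat\Gamma$ with
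$$GM_+G^{-1}=\varepsilon M_-^{-1}.\tag{3.1}$$
Here $G$ is the transport along the new edge, and $M_\pm$ are the monodromies of the $\sigma$-cycles starting at $c_\pm$. The matrix $M_+$ is the monodromy of $a$, suitably oriented.

Introduce invertible variables $\tau_t$ for the triangles, $z_c$ for the corners, and $z_\infty$. For an edge $e$, let $c\in t$ and $\bar c\in t'$ correspond to the two orientations of the dual edge. Let $T$ be defined by
$$\tau_tz_{\bar c}=-\tau_{t'}z_c\quad\text{for all }e,\qquad\prod_cz_c=\varepsilon.\tag{3.2}$$
Put $\lambda=\prod_{c\text{ at }p_+}z_c$, $\ y_e=\tau_{t'}z_c$ and $Z_e=z_cz_{\bar c}$. In the variables $\tau_t,y_e,z_\infty$ the variety $T$ is given by the first of the following equations:
$$\prod y_e^2=\varepsilon\prod\tau_t^3,\qquad\lambda=\pm\frac{y_1y_2y_3}{\tau_1\tau_2\tau_3},\qquad Z_e=-\frac{y_e^2}{\tau_t\tau_{t'}}.\tag{3.3}$$
The three exponent vectors in (3.3) are independent modulo every prime. So $T$ is a split torus, and $\lambda,Z_e$ extend to a system of monomial coordinates.

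Given $x\in T(K)$ with $\lambda^2\ne1$, attach to the corners of $t$, in the positive order, the vectors
$$v_c=(1,0),\quad(0,\tau_t),\quad(-1,-\tau_t).$$
Their sum is zero and consecutive determinants equal $\tau_t$. Define the transport from $t$ to $t'$ by
$$v_c\mapsto z_cv_{\sigma c},\qquad v_{\sigma\bar c}\mapsto z_{\bar c}^{-1}v_{\bar c}.$$
It has determinant 1 by (3.2). The vectors $v_{c_\pm}$ are eigenvectors of $M_\pm$, with eigenvalues $\lambda$ and $\varepsilon/\lambda$. So a unique $G\in SL(2,K)$ satisfies (3.1) and $Gv_{c_+}=z_\infty v_{c_-}$. We obtain a morphism $x\mapsto\rho_x$ from $T\setminus\{\lambda^2=1\}$ to $X^\varepsilon$.

Let $\tilde X_a$ be the variety of bundles with ${\rm tr}\,\rho(a)\ne\pm2$ and a chosen eigenvalue of $\rho(a)$.

**Lemma 3.1.** *The variety $\tilde X_a$ is irreducible, and the pairs isomorphic to some $(\rho_x,\lambda(x))$ form a dense open subset of it. Hence there is a dense, open, conjugation-invariant $X_a\subset X^\varepsilon$ over which every pair is of this form.*

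Proof. The variety $\tilde X_a$ is an étale double cover of an open subset of $X^\varepsilon$. Take $a=a_1$. The cover is non-trivial over a family in which $A_1$ is arbitrary, $B_1=1$, and the other matrices are fixed and not all central. The general member of this family is a smooth point. So Lemma 1.2 gives irreducibility.

Transport the chosen eigenline $\ell$ around $p_+$, and $G\ell$ around $p_-$. This puts a line in every corner. It is an open condition that the three lines in each triangle be distinct. When it holds, span them by vectors with sum zero and read off $x$. $\diamond$

Let $\theta_t$ be the cocharacter that multiplies $\tau_t$ by $s$. Let $\delta_c$ describe the change of the $z$'s when $v_c$ is replaced by $sv_c$. It multiplies $z_c$ by $s$, divides $z_{\sigma^{-1}c}$ by $s$, and multiplies $z_\infty$ by $s^{\pm1}$ if $c=c_\pm$. Put
$$\mu_t=2\theta_t+\sum_{c\in t}\delta_c,\qquad\nu_e=\theta_t+\delta_o+\theta_{t'}+\delta_{o'},$$
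where $o\in t$ and $o'\in t'$ are the corners opposite to $e$. These cocharacters preserve $T$ and $\lambda$, and $\nu_e$ preserves $Z_e$.

A sign change is represented by signs on the edges of $\hat\Gamma$. It acts on $T$ by multiplying $y_e$ and $z_\infty$ by these signs.

**Lemma 3.2.** *Let $\alpha\in{\rm Inv}(X^\varepsilon)$. Then:*

a) $w(\rho_x)=\sum_t\langle\tau_t\rangle$;

b) $\alpha(\rho_{\mu_t(s)x})=\alpha(\rho_x)$;

c) *if $Z_e(x)=1$, then* $\alpha(\rho_{\nu_e(s)x})=\alpha(\rho_x)$.

Proof. a) The corner lines form a flat line bundle over an annulus around $a$. Its complement consists of the truncated triangles. Compute $w$ with these lines. The annulus contributes nothing, and the truncated triangle $t$ contributes $\langle\tau_t^3\rangle$.

b) Rescaling the three vectors of $t$ does not change the isomorphism class of the bundle.

c) Let $v_0,v_1,v_2=v_o$ be the vectors of $t$. Identify the fibres at $t$ and $t'$ by the transport across $e$. Since $Z_e=1$, the vectors of $t'$ are $v_0/z_c,\ v_1/z_c,\ v_2/z_c$.

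Let $u_s$ be the transvection that fixes $v_2$ and sends $v_1$ to $v_1^s=-v_0-sv_2$. In each of the two triangles, precompose with $u_s^{-1}$ the outgoing transport across the side joining the corners of $v_1$ and $v_2$. If $v_1$ is replaced by $v_1^s$, all corner vectors are transported with the old factors $z$. So the eigenvalues of $M_\pm$ do not change, and $G$ is polynomial in $s$. This is a family of bundles over $\mathbf A^1_K$, so $\alpha$ is constant on it.

For $s\ne0$ the vectors $v_0,v_1^s,sv_2$ have sum zero and consecutive determinants $s\tau_t$. They exhibit the bundle as $\rho_{\nu_e(s)x}$. $\diamond$

Let $\mathcal M$ be the character group of $T$ modulo squares. Let $\mathcal V\subset\mathcal M$ consist of the characters that are even on all $\mu_t$. A monomial in $\tau_t,y_e,z_\infty$ lies in $\mathcal V$ exactly when its exponents in $y_e,z_\infty$ form a mod 2 cycle of $\hat\Gamma$. This cycle is the *class* $[m]\in H_1(\Sigma,\mathbf F_2)$ of the monomial.

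A sign change $\chi$ multiplies $m$ by $\chi([m])$, and $[\lambda]=[a]$. The elements of class $[m]$ are the $m\tau^S$, where $S$ is a set of triangles, determined up to complement.

Fix $m$. A *move* at $e$ replaces $S$ by the symmetric difference $S\triangle\{t,t'\}$. It is allowed when $m\tau^S$ is odd on $\nu_e$.

**Lemma 3.3.** *For $m=1$ and $m=\lambda$, moves connect any two sets of the same cardinality. If $[m]\notin\{0,[a]\}$, they connect any two sets whose cardinalities have the same parity.*

Proof. First we show that an element of $\mathcal V$ that is even on all $\nu_e$ equals $1$ or $\lambda$. Lift it to a monomial in $\tau_t,z_c,z_\infty$. The monomial $\tau_tz_{\bar c}/(\tau_{t'}z_c)$ is constant on $T$. Among the cocharacters $\theta_{t''}+\delta_{c''}$ with $c''\in t''$, it is odd exactly on those with $c''=o,o'$. Multiplying by such monomials, we make the lift even on all these cocharacters.

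The lift is even on $\mu_t$, so it is now even on every $\theta_t$ and every $\delta_c$. Summing $\delta_c$ over the corners at $p_+$ shows that the exponent of $z_\infty$ is even. Then the exponents of the $z_c$ have constant parity around each puncture. By (3.2) the element is $1$ or $\lambda$.

Now regard $S$ as an $\mathbf F_2$-valued function, and let $\phi(e)$ be the parity of $m$ on $\nu_e$. The map
$$(S(t),S(t'))\mapsto(S(t')+\phi(e),\,S(t)+\phi(e))$$
is the move at $e$ when that is allowed, and the identity otherwise. If $\phi=0$, these maps generate all permutations, because $\Gamma$ is connected.

In the second case, multiply $m$ by some $\tau^S$ so that $\phi$ vanishes on a spanning tree. We again get all permutations. By the first part, $\phi(e)=1$ for some $e$. Composing that map with a transposition changes two values of $S$. Together with the permutations, this acts transitively on each parity. $\diamond$

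## 4. Expansions.

Write $T=\mathbf G_m\times T'$, with monomial coordinates $\lambda,x_2,\dots,x_r$. Over $k(\lambda)$ an invariant $\alpha$ gives an invariant $\sum f_{m'}\langle m'\rangle$ of $T'$, with $f_{m'}\in W(k(\lambda))$. Diagonalise the $f_{m'}$ and replace each entry by its leading term at $\lambda=0$. The result is the *expansion* $E_a(\alpha)\in{\rm Inv}(T)$.

Suppose that $K$ has a henselian valuation $v$, trivial on $k$, and that $x\in T(K)$ satisfies $v(\lambda)>0$. Then
$$\alpha(\rho_x)=E_a(\alpha)(x).\tag{4.1}$$
This applies to the tautological point over $k((\lambda))((x_2))\cdots((x_r))$, which we call a *test point*. By Springer's theorem, the $\langle m\rangle$ for $m\in\mathcal M$ are independent over $W(k)$ at this point. So the value at any one test point determines $E_a(\alpha)$.

**Lemma 4.1.** *Let $\gamma$ be a non-separating simple loop with $[\gamma]\ne[a]$. After inverting $x_2,\dots,x_r$ if necessary, ${\rm tr}\,\rho_x(\gamma)$ has a pole in $k(\lambda)((x_2))\cdots((x_r))$. At the corresponding test point $\langle s_\gamma\rangle=\langle m_\gamma\rangle$, where $m_\gamma$ is a constant times a monomial of class $[\gamma]$.*

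Proof. The trace is a Laurent polynomial over $k(\lambda)$, and it is non-zero by Lemma 3.1. Some sign change fixes $\lambda$ and negates the trace, so the trace has no constant term. This gives the pole.

Let $m_\gamma$ be the leading term at the test point. The $\mu_t$ and the sign changes only rescale the coordinates. So they act on $m_\gamma$ as they do on the trace. Hence $m_\gamma\in\mathcal V$ and $[m_\gamma]=[\gamma]$. $\diamond$

**Lemma 4.2.** *We have $E_a(\alpha)=0$ if and only if $\alpha$ is a phantom.*

Proof. A phantom vanishes at a test point, so its expansion is zero.

Conversely, let $E_a(\alpha)=0$. Suppose that $\rho\in X_a(K)$, that $K$ is henselian, and that ${\rm tr}\,\rho(a)$ has a pole. Then $\rho(a)$ has an eigenvalue of positive valuation. By Lemma 3.1 and (4.1), $\alpha(\rho)=0$.

Let $[\gamma]\ne[a]$, and apply Lemma 4.1 with the two loops exchanged. It shows that $\alpha$ vanishes at the generic point of the torus attached to $\gamma$, after extension to $k(\lambda)((x_2))\cdots((x_r))$. By Springer's theorem all its coefficients in $W(k(\lambda))$ vanish. So $\alpha$ vanishes on the bundles given by that torus. In particular $E_\gamma(\alpha)=0$, and repeating the argument covers the loops of class $[a]$.

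Thus $\alpha$ vanishes at the generic point of $\tilde X_\gamma$ for every non-separating simple $\gamma$. It then vanishes at the smooth points and, by the proof of Lemma 1.2, at all points. $\diamond$

**Proposition 4.3.** *Only elements of $\mathcal V$ occur in $E_a(\alpha)$. Fix a monomial $m\in\mathcal V$, and let $f(S)$ be the coefficient of $\langle m\tau^S\rangle$. Then $f$ is invariant under moves, and $f(S^c)=\varepsilon f(S)$ for the complement $S^c$.*

Proof. By (4.1), applied over iterated Laurent series fields, the expansion inherits properties b) and c) of Lemma 3.2. Property b) gives the first claim. The last claim follows from (3.3).

On the subtorus $Z_e=1$ we have $\langle\tau_t\tau_{t'}\rangle=-1$. So the terms of the expansion merge in pairs, into the independent terms
$$\big(f(S)-f(S\triangle\{t,t'\})\big)\langle m\tau^S\rangle.$$
By property c), those that are odd on $\nu_e$ vanish. $\diamond$

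Proof of Theorem 2.3. Take $a=a_1$. By Lemma 3.2 a), the expansions of $L_i$ and $\beta_j$ are given by (2.1) and (2.2). Put $m_a=\lambda$; note that $s_a=(\lambda-1)^2/\lambda$. By Lemma 4.1, the expansion of $\beta_j\langle s_\gamma\rangle$ is $\beta_j\langle m_\gamma\rangle$ for every $\gamma\in\mathcal G$. Applying (4.1) to one factor at a time, we get
$$E_a(J_{U,j})=\beta_j\Big\langle\prod_{\gamma\in U}m_\gamma\Big\rangle.\tag{4.2}$$
As $U$ varies, the class of the product runs once through the non-zero elements of $H_1(\Sigma,\mathbf F_2)$. So the expansions of the listed invariants have disjoint supports and invertible coefficients. By Lemma 4.2 these invariants are independent modulo $N^+$.

Let $\alpha\in{\rm Inv}(X^+)$. By Proposition 4.3 and Lemma 3.3, subtracting an element of $\mathcal F$ removes all terms of class different from $[a]$. What remains has the form
$$E_a(\alpha)=\langle\lambda\rangle P,\qquad P=\sum_{i\le n/2}f_iL_i.$$
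Then $\alpha=\langle s_a\rangle P$ at every henselian point of $X_a$ where ${\rm tr}\,\rho(a)$ has a pole.

By Lemma 4.1, a suitable test point of the torus attached to $b=b_1$ is such a point. Hence
$$E_b(\alpha)=\langle m\rangle P,\qquad[m]=[a]\notin\{0,[b]\}.\tag{4.3}$$
Proposition 4.3 and Lemma 3.3, now for $b$, show that $f_i$ depends only on the parity of $i$. Therefore $\alpha-f_0J_{\{a\},0}-f_1J_{\{a\},1}$ has zero expansion, and it is a phantom. $\diamond$

## 5. Phantoms.

Let $F=k(X^\varepsilon)$. Let $W_{nr}(F)$ be the group of Witt classes unramified at all discrete valuations of $F/k$.

**Theorem 5.1.** *Every phantom is killed by $2$ and takes values in $I^3$. The module $N^\varepsilon$ embeds in $(W_{nr}(F)/W(k))^2$.*

In particular, phantoms vanish on $X^\varepsilon(K)$ whenever $I^3(K)$ is torsion-free. This holds for all local and global fields.

Proof. Let $\rho$ be the generic bundle. Put
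$$A=A_1,\quad B=B_1,\quad C=[A,B],\quad x={\rm tr}\,A,\quad p=x^2-4,\quad d={\rm tr}\,C-2.$$
The matrices $2A-x$ and $AB-BA$ anticommute, and their squares are $p$ and $d$. So the quaternion algebra $(p,d)$ splits over $F$. Since ${\rm tr}(C^{-1}A)=x$, Fricke's identity gives
$${\rm tr}[A,C]-2=d(d-p)\ne0.\tag{5.1}$$

*Step 1: torsion.* Let $\alpha$ be a phantom. Then $\alpha(\rho)$ dies over $F(\sqrt p)$. It also dies over $F(\sqrt{d(d+4)})$, as follows.

Diagonalise $C$ over this field and conjugate the pair $(A,B)$ by ${\rm diag}(s,1)$. On this family $\alpha=f+f'\langle s\rangle$. By (5.1), $A$ shares no eigenvector with $C$. Nor does $A_2$: for $g=2$ by symmetry, and for $g>2$ because the first two pairs are independent. So the traces of $a_1a_2^{\pm1}$ have poles at $s=0$. One of these two loops is simple and non-separating. Thus the bundle splits over the field of Laurent series in $s$, and $f=f'=0$.

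It follows that $\alpha(\rho)$ is a multiple of $\langle1,-p\rangle$ and of $\langle1,-d(d+4)\rangle$. These forms represent $d$ and $-d$ respectively. Hence $\langle d\rangle\alpha(\rho)=\alpha(\rho)=\langle-d\rangle\alpha(\rho)$, and $2\alpha=0$.

*Step 2: residues.* For any bundle $\rho'$, apply the description of invariants of $\mathbf G_m$ to its conjugates by ${\rm diag}(s,1)$. This gives
$$\alpha(h\rho'h^{-1})=\alpha_0(\rho')+\langle\det h\rangle\alpha_1(\rho'),\qquad h\in GL(2,K).$$
The $\alpha_j$ are invariants; to check specialisation, use the Gauss valuation on $K(s)$. They are phantoms, and conjugation by $h$ multiplies $\alpha_j$ by $\langle\det h\rangle^j$. Put
$$\omega_0=\alpha_0(\rho),\qquad\omega_1=\langle|e,Ae|\rangle\,\alpha_1(\rho).$$
The form $e\mapsto|e,Ae|$ is similar to $\langle1,-p\rangle$. So $\omega_1$ does not depend on the vector $e$, provided $|e,Ae|\ne0$.

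Complete $F$ at a discrete valuation. If $\rho$ becomes split, both $\omega_j$ vanish. Otherwise all non-separating simple loops have integral traces. For any two generators $\gamma,\gamma'$, one of $\gamma\gamma'^{\pm1}$ is such a loop. So the generators and their pairwise products have integral traces. By [Se, I.6.5] the group fixes a vertex of the Bruhat–Tits tree. Thus $\rho$ is $GL(2)$-conjugate to an integral $\rho'$, and
$$\omega_0=\alpha_0(\rho'),\qquad\omega_1=\langle|e,A'e|\rangle\,\alpha_1(\rho').$$
The values $\alpha_j(\rho')$ are unramified. If the reduction of $A'$ is not central, choose $e$ so that $|e,A'e|$ is a unit. If it is central, transvections move the reduction of $B'$ to a hyperbolic matrix, so $\alpha_1(\rho')=0$.

Hence $\omega_j\in W_{nr}(F)$, and the pair $(\omega_0,\omega_1)$ determines $\alpha$. By Lemma 3.1, $F(\sqrt p)$ embeds in a purely transcendental extension of $k$. So a constant $\omega_j$ is zero. This gives the embedding.

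*Step 3: degree.* Let $\omega$ be one of the $\omega_j$, and let $F_0=k(A_2,\dots,B_g)$. The matrix $C$ is defined over $F_0$. None of $d$, $d+4$, $d(d+4)$ is a square in $F_0$. Indeed, $d$ has degree one in $t$ when $A_2$ is a fixed non-central diagonal matrix, $B_2=\left(\begin{smallmatrix}1&t\\1&1+t\end{smallmatrix}\right)$, and the other matrices are $1$.

Over $F_0(x)$ the matrix $A$ ranges over the conic ${\rm tr}\,A={\rm tr}(C^{-1}A)=x$. Then $B$ ranges over the conic $BAB^{-1}=C^{-1}A$. By (5.1) the first extension splits $(p,d(d-p))=(d,p-d)$. The second splits $(d,p)$. These two classes are non-zero and distinct over $F_0(x)$, as their residues show. The function field of a conic splits no non-zero class except its own. So $F$ is the function field of the product of the conics $(d,p-d)$ and $(d,p)$ over $F_0(x)$.

In particular $F_0(x)$ is algebraically closed in $F$, so $p$ and $d(d+4)$ have different square classes in $F$. By Step 1, $\omega$ has even dimension, and its discriminant lies in both $\{1,p\}$ and $\{1,d(d+4)\}$. Hence $\omega\in I^2(F)$.

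The Clifford invariant of $\omega$ is unramified. The Brauer group of a product of conics comes from the ground field, so this invariant comes from a class $\zeta\in{\rm Br}\,F_0(x)$. The class $\zeta$ has no residue where both conics have good reduction, which includes $x=\infty$. The remaining points are $x=2$, $x=-2$ and $x^2=d+4$. The residues there lie in $\{1,d\}$, because adjoining $\sqrt d$ splits both conics.

By adding the classes of the conics we remove the last two residues. Faddeev's exact sequence then gives $\zeta\in{\rm Br}\,F_0$. This class dies over $F(\sqrt p)$. Both $p$ and $p-d$ are squares in $F_0((1/x))$, so $F(\sqrt p)$ embeds in a purely transcendental extension of that field. Hence $\zeta=0$.

By Merkurjev's theorem $\omega\in I^3(F)$, and so $\alpha(\rho)\in I^3(F)$. Lemma 1.2 extends this to all bundles. $\diamond$

## 6. Invariants for $PSL(2,K)$.

An invariant of flat $PSL(2)$-bundles is an $H$-fixed element of ${\rm Inv}(X^+)\oplus{\rm Inv}(X^-)$. There are $4g-3$ evident ones: $L_0,\dots,L_{2g-2}$ on $X^+$, and $L_0,\dots,L_{2g-3}$ on $X^-$.

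**Theorem 6.1.** *These $4g-3$ invariants are independent over $W(k)$. Every invariant of flat $PSL(2)$-bundles is a linear combination of them plus an invariant killed by $4$.*

Proof. Independence is read off from the expansions.

Let $\alpha\in{\rm Inv}(X^+)$ be $H$-fixed. A sign change $\chi$ multiplies the terms of class $h$ in the expansion by $\chi(h)$. So the coefficients of the spin invariants in $\alpha$ are killed by 2. Theorems 2.3 and 5.1 finish this case.

Let $\alpha\in{\rm Inv}(X^-)$. By Proposition 4.3, $2f(S)=0$ whenever moves connect $S$ to $S^c$. By Lemma 3.3 this happens in every class other than $0$ and $[a]$. In those two classes it happens when $|S|=n/2$. After subtracting a combination of the $L_i$ we therefore have
$$E_a(2\alpha)=\langle\lambda\rangle P,\qquad P=\sum_{i<n/2}f_iL_i.$$
As in (4.3), $E_b(2\alpha)=\langle m\rangle P$ with $[m]=[a]$. But $2E_b(\alpha)$ has no terms of that class. So $P=0$. Thus $2\alpha$ is a phantom, and $4\alpha=0$. $\diamond$

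**Remark 6.2.** As in [TccIII], the Stufe matters. If $-1$ is a square in $k$, then $2=0$ in $W(k)$ and all expansions are $H$-fixed. The spin invariants of a split bundle then depend only on the associated $PSL(2)$-bundle.

## 7. Components.

Now take $k=K$. We say that two bundles lie in the same *Witt component* if all Witt invariants agree on them.

Let $q$ be a form of dimension $n$ and determinant 1. Let $D(q)\subseteq K^*$ be the group of non-zero values of the Pfister form $\beta_0$ in (2.2). For isotropic $q$ it is all of $K^*$. So, by Lemma 2.1, the elements ${\rm tr}\,\rho(\gamma)-2$ for $\gamma\in\mathcal G$ always define
$$s(\rho)\in\big(K^*/D(q(\rho))\big)^{2g}.$$

**Theorem 7.1.** *The map $\rho\mapsto(q(\rho),s(\rho))$ induces a bijection from the Witt components of split $SL(2,K)$-bundles over $\Sigma$ onto*
$$\coprod_q\big(K^*/D(q)\big)^{2g},$$
*where $q$ runs through the isometry classes of forms of dimension $4g-4$ and determinant $1$. If $I^3(K)$ is torsion-free, the same holds for all bundles.*

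Proof. The values of a Pfister form are its similarity factors. So $\beta_0\langle s\rangle=\beta_0\langle s'\rangle$ exactly when $ss'\in D(q)$. Hence two bundles have the same pair $(q,s)$ if and only if all $L_i$ and $J_{U,j}$ agree on them. By Theorems 2.3 and 5.1 the map is well defined and injective.

For surjectivity use the torus attached to $a=a_1$. For a generator $\gamma\ne a$, let $c_\gamma(\lambda)m'_\gamma$ be the leading term of its trace over $k(\lambda)$, as in Lemma 4.1. Then
$$\beta_0\langle s_\gamma\rangle=\beta_0\langle c_\gamma(\lambda)m'_\gamma\rangle.$$
Indeed, both sides are invariants of $T'$ over $k(\lambda)$, and they agree over the Laurent series field. By specialisation the identity holds for all but finitely many values $\lambda\in K^*$.

Choose such a value in the square class prescribed for $s_a$. The classes of $\lambda$ and of the $m'_\gamma$ form a basis of $H_1(\Sigma,\mathbf F_2)$. So the $m'_\gamma$, together with any $n-1$ of the $\tau_t$, are independent characters of $T'$ modulo squares. We can therefore give them arbitrary square classes. By Lemma 3.2 a), this realises any $(q,s)$. $\diamond$

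Over a $p$-adic field there are thus two Witt components. Over $\mathbf Q$ a component is given by its Witt class, together with $2g$ signs when $q$ is definite.

**Corollary 7.2.** (Goldman [Go]) *The spaces ${\rm Hom}(\pi_1\Sigma,SL(2,\mathbf R))$ and ${\rm Hom}(\pi_1\Sigma,PSL(2,\mathbf R))$ have $2^{2g+1}+2g-3$ and $4g-3$ connected components, respectively.*

Proof. By Mahé's theorem [Ma], signatures of symmetric bilinear bundles separate the components of a real affine variety. So a Witt component is contained in a connected component. Conversely, $q$ is locally constant, and no $s_\gamma$ vanishes where $q$ is definite. Hence the two notions agree on $X^+(\mathbf R)$.

There are $2g-3$ indefinite forms $q$, each giving one component, and two definite ones, each giving $2^{2g}$. By (4.2) and Theorem 5.1, sign changes permute the components with a given $q$ transitively. This leaves $2g-1$ components for $PSL(2,\mathbf R)$.

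By the proof of Theorem 6.1, the ring of functions on $X^-(\mathbf R)$ given by invariants has rank at most $2g-2$. So there are at most $2g-2$ components. By (3.3) and Lemma 3.2 a), $w$ takes at least $2g-2$ values there. $\diamond$

**Remark 7.3.** A twist along $a$ by a diagonal matrix rescales $z_\infty$. So the expansion of a twist-invariant $\alpha\in{\rm Inv}(X^+)$ has no term whose class meets $a$ oddly. Let $a$ run through $\mathcal G$ and use (4.2). It follows that $\alpha$ is a combination of the $L_i$ and a phantom. On split bundles, every twist-invariant Witt invariant is therefore a function of the Witt class. This is a non-linear counterpart of [TccII, Theorem A].

**Remark 7.4.** We do not know whether non-zero phantoms exist. By Theorem 5.1, one would show that $X^\varepsilon$ is not stably rational. In characteristic zero the corresponding representation variety for $GL(2)$ is rational [RBC], but fibres of the commutator map of $SL(2)$ can be irrational [BKS].
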